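\documentclass[11pt,a4paper,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\gal}{Gal}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}

\title[Differences of singular moduli]{A short proof that differences of singular moduli are distinct}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{11G18, 11G15, 11R29}

\begin{document}

\begin{abstract}
Fowler and Tron proved that a non-zero difference of two singular moduli determines both of them. We give a shorter proof, which can be checked by hand. It rests on classical complex multiplication, genus theory, and the lists of discriminants of class number one and two. It needs neither the Siegel--Tatuzawa theorem, nor earlier results on equations in singular moduli, nor a computer search.
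\end{abstract}

\maketitle

\section{Introduction}

The $j$-invariants of complex elliptic curves with complex multiplication are known as singular moduli. An ordered pair of non-isomorphic curves of this kind can be recovered from a single number, the difference of their $j$-invariants. This is a theorem of Fowler and Tron \cite{FT}, and the purpose of this article is to give a simpler proof of it.

\begin{theorem}\label{thm:main}
Singular moduli $x_1,x_2,x_3,x_4$ satisfy
\[ x_1-x_2=x_3-x_4 \]
precisely when $(x_1,x_2)=(x_3,x_4)$ or $(x_1,x_3)=(x_2,x_4)$.
\end{theorem}

Theorem~\ref{thm:main} is an explicit case of the Andr\'e--Oort conjecture for $\mathbb{C}^n$, which was proved by Andr\'e \cite{Andre} for $n=2$ and by Pila \cite{Pila11} in general. Finiteness of the set of non-trivial solutions follows, ineffectively, from \cite[Th.~1.3]{Pila14}. Effective bounds for linear equations in singular moduli were found by Bilu and K\"uhne \cite{BK}, and Fowler \cite{Fowler26} has recently made them independent of the height of the coefficients. These bounds are much too large to decide whether there are any solutions.

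The only previous proof of Theorem~\ref{thm:main} that we know of is the one in \cite{FT}. It combines Cohn's theorem on intersections of class fields \cite[Th.~8.3.12]{Cohn}, Tatuzawa's theorem \cite{Tatuzawa} as applied in \cite{BGT}, primitive element theorems for pairs of singular moduli \cite{BFZ,FR}, and the classification of linear relations among three singular moduli \cite{Fowler23,Fowler24}. Its case analysis has to keep track of Tatuzawa's exceptional field, and several cases end with a search in PARI.

We use none of these ingredients. Beyond the classical theory in Cox's book \cite{Cox}, our only input is the determination of the discriminants of class number at most two, on which \cite{FT} also relies.

\subsection{Overview of proof}

Take a non-trivial solution, and let $D$ be the largest absolute value of a discriminant occurring in it. A short table disposes of $D\le 28$. For larger $D$, we pass to a Galois conjugate of the solution whose largest term is as large as possible. The discriminants of its two largest terms then differ by a positive integer $k<\sqrt{D/2}$.

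In Section~\ref{sec:begin} we show that the field $F$ generated by one of these two terms lies inside the field generated by the other, and that $F$ is abelian over $\Q$. The main observation is that \emph{the conductor of $F$ divides both discriminants, and therefore divides the small number $k$}.

If $[F:\Q]\le2$, this contradicts the class number lists (Section~\ref{sec:small}). If $[F:\Q]\ge4$, we use Proposition~\ref{prop:sep}, which says that two discriminants giving the same field $F$ cannot be close together. It is proved in Section~\ref{sec:genus} by evaluating a quadratic character on one congruence, and it takes the place of Tatuzawa's theorem. Only a three-term arithmetic progression then remains, and one further conjugate excludes it (Section~\ref{sec:large}).

\subsection{Relation to earlier arguments}

Comparing dominant singular moduli with their conjugates is a standard method, see \cite{ABP,BMZ}; conjugates with other small denominators are exploited in \cite{BFZ,BGT}. Lemma~\ref{lem:three} is a version of the two easy cases in \cite[\S5.3]{FT}. The device of subtracting a conjugate equation is used in \cite{BK,FT}, and the equation in case~(B) of Proposition~\ref{prop:fields} also arises in \cite[\S6.2]{FT}.

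Lemma~\ref{lem:abelian} is a variant of an observation of Andr\'e \cite{Andre} and Edixhoven \cite{Edixhoven}, cf.~\cite[Th.~4.1]{ABP}. Restrictions on square factors like those in Lemma~\ref{lem:shape} go back to Grube's work on idoneal numbers \cite{Grube}. The statement of Proposition~\ref{prop:sep} can be read off from the classification of Allombert, Bilu, and Pizarro-Madariaga \cite[Cor.~4.2 \& Prop.~4.3]{ABP}, which depends on Tatuzawa's theorem and on machine computation. We have not seen the elementary proof given here elsewhere. All of these auxiliary statements are proved below.

\section{Background}\label{sec:background}

\subsection{Singular moduli}

We write discriminants as $-d$, so that $d>0$ and $d\equiv0,3\bmod4$. Let $\cl(d)$ and $h(d)$ be the class group and class number of discriminant $-d$. The singular moduli of this discriminant are the $h(d)$ distinct numbers
\[ j\Bigl(\frac{-b+\sqrt{-d}}{2a}\Bigr), \]
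where $(a,b,c)$ runs over the primitive reduced forms with $4ac-b^2=d$. Here reduced means that $-a<b\le a\le c$, with $b\ge0$ if $a=c$. These numbers make up one Galois orbit over $\Q$ \cite[Th.~7.7 \& Prop.~13.2]{Cox}.

We call $a$ the \emph{denominator} of the singular modulus. Exactly one singular modulus of discriminant $-d$ has denominator $1$. It is called \emph{dominant}, and we denote it by $J_d$. It is real, with $J_d>0$ for even $d$ and $J_d\le0$ for odd $d$.

The Fourier coefficients of $j$ are positive. So, for $\operatorname{Im}\tau\ge\sqrt3/2$, we have $|j(\tau)-e^{-2\pi i\tau}|\le j(i\sqrt3/2)-e^{\pi\sqrt3}=2078.8\ldots$, as in \cite[Lemma~1]{BMZ}. Hence a singular modulus $x$ of discriminant $-d$ and denominator $a$ satisfies
\begin{equation}\label{eq:size}
\bigl|\,|x|-e^{\pi\sqrt d/a}\bigr|\le2079 .
\end{equation}

\subsection{Ring class fields}

Put $K_d=\Q(\sqrt{-d})$, $F_d=\Q(J_d)$, and $L_d=K_dF_d$, so that $F_d=L_d\cap\mathbb{R}$. The ring class field $L_d$ is Galois over $\Q$. One has $\gal(L_d/K_d)\cong\cl(d)$, and every automorphism of $L_d$ that is non-trivial on $K_d$ has order $2$ \cite[Lemma~9.3 \& Th.~11.1]{Cox}.

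If $-n$ is a discriminant and $q$ is a prime, then $L_n\subseteq L_{q^2n}$ and, by \cite[Cor.~7.28]{Cox},
\begin{equation}\label{eq:cnf}
\frac{h(q^2n)}{h(n)}=\frac{q-(-n/q)}{w_n}.
\end{equation}
Here $(\cdot/\cdot)$ is the Kronecker symbol, $w_3=3$, $w_4=2$, and $w_n=1$ for $n>4$.

Let $G_d$ be the largest subfield of $L_d$ that is abelian over $\Q$. It is the fixed field of the group of squares $\cl(d)^2$. Gauss's list of genus characters \cite[Th.~3.15 \& Lemma~3.17]{Cox}, translated by Artin reciprocity, says that $G_d$ is generated over $\Q$ by
\begin{equation}\label{eq:genus}
\sqrt{-d},\qquad \sqrt{q^*}\ \text{ for odd primes } q\mid d,\qquad \sqrt{-1}\ \text{ if }16\mid d,\qquad \sqrt2\ \text{ if }32\mid d,
\end{equation}
where $q^*=(-1)^{(q-1)/2}q$. The \emph{conductor} of an abelian number field is the least $m$ such that the field lies in $\Q(e^{2\pi i/m})$. Its prime factors are the ramified primes. By \eqref{eq:genus}, the conductor of every subfield of $G_d$ divides $d$.

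\begin{lemma}\label{lem:split}
Let $q$ be a prime with $(-d/q)=1$. If the exponent of $\cl(d)$ divides $t$, then $d\le4q^t$.
\end{lemma}

\begin{proof}
In the order of discriminant $-d$ we have $(q)=\mathfrak q\bar{\mathfrak q}$ with distinct invertible prime ideals. A generator of $\mathfrak q^t$ is not rational, so its norm $q^t$ is at least $d/4$.
\end{proof}

\subsection{Small class numbers}

By the theorems of Heegner, Baker, and Stark (see \cite[Th.~7.30]{Cox} and \cite{Baker,Stark}; the lists for orders are tabulated in \cite[\S2.2]{ABP}), we have $h(d)=1$ exactly when $d$ is one of
\begin{equation}\label{eq:h1}
3,\ 4,\ 7,\ 8,\ 11,\ 12,\ 16,\ 19,\ 27,\ 28,\ 43,\ 67,\ 163,
\end{equation}
and $h(d)=2$ exactly when $d$ is one of
\begin{equation}\label{eq:h2}
\begin{gathered}
15,\ 20,\ 24,\ 32,\ 35,\ 36,\ 40,\ 48,\ 51,\ 52,\ 60,\ 64,\ 72,\ 75,\ 88,\ 91,\\
99,\ 100,\ 112,\ 115,\ 123,\ 147,\ 148,\ 187,\ 232,\ 235,\ 267,\ 403,\ 427.
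\end{gathered}
\end{equation}

\section{Some genus theory}\label{sec:genus}

Call $d$ \emph{$2$-elementary} if $\cl(d)^2$ is trivial. Equivalently, $L_d=G_d$, or again, $F_d$ is abelian over $\Q$. The field $F_d$ is then a compositum of real quadratic fields. If moreover $h(d)\ge4$, then the conductor of $F_d$ is divisible by three distinct real quadratic discriminants, and so is at least $24$. The goal of this section is the following result.

\begin{proposition}\label{prop:sep}
Let $d>d'$. Suppose that $F_d=F_{d'}$, and that this field is abelian over $\Q$, of degree at least $4$ and of conductor $m$. Then $d-d'>d/(2m)$.
\end{proposition}

\subsection{Two lemmata on \texorpdfstring{$2$}{2}-elementary discriminants}

The first lemma explains how these discriminants will arise. The second describes those for which the conductor of $F_d$ is small.

\begin{lemma}\label{lem:abelian}
If $F_d\subseteq F_{d'}$ and $K_d\ne K_{d'}$, then $d$ is $2$-elementary.
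\end{lemma}

\begin{proof}
Let $\sigma\in\gal(\Qbar/K_d)$ be non-trivial on $K_{d'}$. Then $\sigma^2$ is trivial on $L_{d'}\supseteq F_d$, hence on $L_d$. Such $\sigma$ form the complement of a subgroup of index $2$, so they generate $\gal(\Qbar/K_d)$. Thus the abelian group $\cl(d)$ is generated by elements of order at most $2$.
\end{proof}

\begin{lemma}\label{lem:shape}
Let $d$ be $2$-elementary with $h(d)\ge4$, and let $m$ be the conductor of $F_d$. Suppose that $d>m^2$. Then $d=mp$ for a prime $p\equiv3\bmod4$, and $m\in\{g,8g\}$, where $g$ is a product of distinct primes $\equiv1\bmod4$. Moreover, $m$ has at least two distinct prime factors.
\end{lemma}

\begin{proof}
We have $d>24^2=576$. Suppose that $d=q^2n$, where $q$ is prime and $-n$ is a discriminant. Then $n$ is $2$-elementary, since $L_n\subseteq L_d$.

If $q$ is odd, then $L_d=L_n(\sqrt{q^*})$ by \eqref{eq:genus}, so $h(d)\le2h(n)$. By \eqref{eq:cnf} we get $q\le7$. Hence $n>4$, and \eqref{eq:cnf} now forces $q=3$ and $(-n/3)=1$. If $q=2$, and $n$ is odd or divisible by $32$, then $L_d=L_n$ by \eqref{eq:genus}, and \eqref{eq:cnf} forces $(-n/2)=1$. In both situations Lemma~\ref{lem:split} gives $d\le4q^4\le324$, which is false. Therefore the odd part of $d$ is squarefree, $d\not\equiv12\bmod16$, and $128\nmid d$.

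If $32\mid d$, then $\sqrt2\in F_d$ and $8\mid m$. So in every case $32\nmid d/m$. As $d/m>24$, it follows that $d/m$ has an odd prime factor $p$. This prime does not divide $m$, so $F_d=L_d\cap\mathbb R$ contains no $\sqrt{pt}$ with $t$ a positive integer prime to $p$. Since $\sqrt{p^*}\in L_d$, we conclude that $p^*=-p$, and then that $L_d$ contains no $\sqrt{-t}$ with such a $t$. By \eqref{eq:genus}, all other odd primes dividing $d$ are $\equiv1\bmod4$, and $16\nmid d$.

Since $4gp\equiv12\bmod16$, this leaves $d=gp$ or $d=8gp$, with $g$ as stated. By \eqref{eq:genus} once more, $F_d$ is generated by the square roots of the primes dividing $d/p$. So $m=d/p$, and there are at least two such primes because $h(d)\ge4$.
\end{proof}

\subsection{Separating discriminants with the same field}

The idea is that small primes are inert in both $K_d$ and $K_{d'}$, whereas the least split prime of $K_{d'}$ is still inert in $K_d$. When $d$ and $d'$ are close, a congruence shows these two facts to be incompatible.

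\begin{proof}[Proof of Proposition~\ref{prop:sep}]
Suppose that $2m(d-d')\le d$. As $m\mid d-d'$, we have $d'\ge(2m-1)(d-d')>m^2$. So Lemma~\ref{lem:shape} applies to $d$ and $d'$. Write
\[ d=mp,\qquad d'=mp',\qquad \delta=p-p', \]
so that $4\mid\delta$ and $p\ge2m\delta$. Put $(\mu,\kappa)=(m,4)$ if $m$ is odd, and $(\mu,\kappa)=(m/4,1)$ if $m$ is even. Then $\mu$ is squarefree and has no prime factor $\equiv3\bmod4$. Also $\mu<p'$, and
\[ Q=(\mu+p')/\kappa \]
is an integer. It exceeds $11$, since $p'\ge4(2m-1)$.

\emph{Step 1: split primes.} Let $P\in\{p,p'\}$, and let $q$ be a prime that splits in $K_{mP}$. Then $q$ is represented by a form of discriminant $-mP$. Every class has order at most $2$, so this form may be taken to be $(a,a,c)$ or $(a,0,c)$, cf.~\cite[Lemma~3.10]{Cox}. Only the first type exists if $mP$ is odd, and only the second if $mP\equiv8\bmod16$. In either case,
\[ \kappa q=As^2+Ct^2,\qquad AC=\mu P, \]
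with integers $A,C>0$ and $s,t$. Here $st\ne0$ because $q\nmid\mu P$. One of $A,C$ divides $\mu$, and $\mu<P$, so
\begin{equation}\label{eq:least}
\kappa q\ge A+C\ge\mu+P .
\end{equation}

In particular, $3$ is inert in $K_{mP}$, and so is $2$ if $m$ is odd. Thus $P\equiv\mu\bmod3$, and $P\equiv3\mu\bmod8$ if $m$ is odd. It follows that $Q$ is odd, that $12\mid\delta$, and that $24\mid\delta$ if $m$ is odd. From $p\ge2m\delta$ and $m>24$ we now get $48\mu\le p$ and $48\delta<p$. Hence $5\delta+43\mu<p$, that is,
\begin{equation}\label{eq:short}
\delta+11\mu<\kappa Q/4 .
\end{equation}

\emph{Step 2: a character.} Let $\psi=(pp'/\cdot)$, which is an even Dirichlet character modulo $pp'$. For primes $q\nmid\mu pp'$ we have $\psi(q)=(-d/q)(-d'/q)$. We record three facts.
\begin{enumerate}
\item[(i)] If $q<Q$ is a prime not dividing $\mu pp'$, then $\psi(q)=1$. Indeed, $q$ is inert in both fields by \eqref{eq:least}.
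\item[(ii)] If $q$ is an odd prime dividing $\delta$, then $\psi(q)=1$, because $pp'\equiv p^2\not\equiv0\bmod q$.
\item[(iii)] $\psi(Q)=-1$. Indeed, any prime $q\mid Q$ is odd and satisfies $-\mu p'\equiv\mu^2\not\equiv0\bmod q$, so it splits in $K_{d'}$. By \eqref{eq:least}, $q=Q$, and $Q$ is too small to split in $K_d$. Nor does it ramify there: $Q\nmid\mu$, and $Q=p$ would force $\kappa=1$ and $\delta=\mu$, whereas $4\nmid\mu$.
\end{enumerate}

\emph{Step 3: a congruence.} For $r\in\{\mu,-11\mu\}$, consider
\[ (p-r)(p'+r)\equiv r(\delta-r) \pmod{pp'} . \]
By \eqref{eq:short}, the non-zero integers $r$ and $\delta-r$ are less than $p'$ in absolute value. So all four factors are prime to $pp'$. The positive integer $p-r$ is prime to $\mu$, and is less than $5\kappa Q/4$ by \eqref{eq:short}. It is divisible by $3$, and by $6$ if $\kappa=4$. Hence its prime factors are less than $Q$, and $\psi(p-r)=1$ by (i). Also $\psi(-11)=1$ by (i). Therefore
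\begin{equation}\label{eq:psi}
\psi(p'+r)=\psi(\mu)\,\psi(\delta-r).
\end{equation}

We have $|\delta-r|<Q$, and any prime dividing both $\delta-r$ and $\mu$ divides $\delta$. So $\psi$ equals $1$ at every odd prime factor of $\delta-r$, by (i) and (ii). Since $4\mid\delta$, the power of $2$ in $\delta-r$ is the same as that in $\mu$. Thus the right side of \eqref{eq:psi} is the same for both values of $r$.

For $r=\mu$, the left side is $\psi(\kappa Q)=-1$ by (iii). For $r=-11\mu$, the number $p'+r=\kappa Q-12\mu$ is $\kappa$ times a positive integer less than $Q$ and prime to $\mu$, so the left side is $1$ by (i). This is a contradiction.
\end{proof}

\section{Beginning the proof of Theorem~\ref{thm:main}}\label{sec:begin}

By a \emph{relation} we mean an equation
\begin{equation}\label{eq:rel}
\epsilon_1x_1+\epsilon_2x_2+\epsilon_3x_3+\epsilon_4x_4=0
\end{equation}
in singular moduli, not necessarily distinct, where two of the coefficients $\epsilon_i$ are $1$ and two are $-1$. It is \emph{trivial} if two of the $x_i$ with opposite coefficients are equal, in which case the other two are equal as well. Theorem~\ref{thm:main} amounts to saying that every relation is trivial.

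Suppose that \eqref{eq:rel} is non-trivial. Let $-d_i$ be the discriminant of $x_i$, and put $D=\max_i d_i$. Galois conjugates of \eqref{eq:rel} are again non-trivial relations, so we may assume that $J_D$ is one of the $x_i$. Relabel the terms so that
\[ |x_1|\ge|x_2|\ge|x_3|\ge|x_4| . \]
Then $|x_1|\le3|x_2|$. Also $x_1\ne x_2$. Otherwise non-triviality would give $2x_1=x_3+x_4$, and the ordering would force $x_3=x_4=x_1$.

\subsection{The case \texorpdfstring{$D\le28$}{D at most 28}}

The table lists the well-known values $J_d$ for $d\le28$, rounded to the nearest integer when $d=15,20,23,24$. It also lists the sum $s_d$ of $J_d$ and the preceding value.
\[
\begin{array}{r|r|r}
d&J_d&s_d\\\hline
3&0&\\
4&1728&1728\\
7&-3375&-1647\\
8&8000&4625\\
11&-32768&-24768\\
12&54000&21232\\
15&-191658&-137658
\end{array}
\qquad\qquad
\begin{array}{r|r|r}
d&J_d&s_d\\\hline
16&287496&95838\\
19&-884736&-597240\\
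20&1264539&379803\\
23&-3493226&-2228687\\
24&4831908&1338682\\
27&-12288000&-7456092\\
28&16581375&4293375
\end{array}
\]
Non-dominant singular moduli occur here only for $d=15,20,23,24$, and have absolute value less than $4300$ by \eqref{eq:size}.

Thus $x_1=J_D$, and the inequality $|x_1|\le3|x_2|$ shows that $D\ge7$ and that $x_2$ is the preceding value in the table. As $x_1$ and $x_2$ have opposite signs, $|x_1-x_2|>|x_3|+|x_4|$. So the relation must read $x_3+x_4=x_1+x_2=s_D$.

One of $x_3,x_4$, say $z$, has $\operatorname{Re}(z/s_D)\ge1/2$. Then $z$ is dominant and has the sign of $x_1$, and $z\ne x_1$ by non-triviality. Comparing $|s_D|/2$ with $|J_{D-4}|$ and $|J_{D-8}|$, we find that $D\in\{16,20,24,28\}$ and $z=J_{D-4}$. The remaining term $s_D-z$ is then within $1$ of $41838$, $92307$, $74143$, or $-538533$. No singular modulus with $d\le28$ is near any of these numbers.

From now on, therefore, $D\ge31$.

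\subsection{Counting dominant terms}

In the rest of this section, all singular moduli have discriminant at most $D$ in absolute value. Put
\[ R=e^{\pi\sqrt D/2}+2079,\qquad \theta=e^{-\pi/(2\sqrt D)} . \]
By \eqref{eq:size}, non-dominant singular moduli have absolute value at most $R$, while
\begin{equation}\label{eq:top}
|J_D|>800R\sqrt D .
\end{equation}
Indeed, $(e^{\pi\sqrt D}-2079)/(R\sqrt D)$ increases with $D$ and exceeds $840$ at $D=31$. For $d'<d\le D$ we have $\sqrt d-\sqrt{d'}\ge(d-d')/(2\sqrt D)$. Since $R>2\cdot2079$ and $\theta<1-1/\sqrt D$, it follows from \eqref{eq:size} that
\begin{equation}\label{eq:growth}
|J_{d'}|\le\theta^{\,d-d'}|J_d|+R\le|J_d|-\frac{|J_d|}{\sqrt D}+R .
\end{equation}
In particular, $x_1=J_D$. Call a singular modulus \emph{large} if its absolute value is at least $|J_D|/3$. Large singular moduli are dominant, and $x_1,x_2$ are large.

\begin{lemma}\label{lem:three}
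If $y,z$ are distinct singular moduli and $y$ is large, then $\bigl||y|-|z|\bigr|>6R$. Consequently, in a non-trivial relation with a large term, at least three of the four terms are dominant.
\end{lemma}

\begin{proof}
If the inequality failed, then $|y|,|z|>200R\sqrt D$ by \eqref{eq:top}. So $y,z$ would be dominant, with different discriminants, and \eqref{eq:growth} would give $\bigl||y|-|z|\bigr|>199R$.

Now let a relation have a large term $y$ and two non-dominant terms, and let $z$ be the remaining term. Then $|y\pm z|\le2R$, with the sign given by the product of their coefficients. So $z=y$ and the coefficients are opposite, i.e.~the relation is trivial.
\end{proof}

By Lemma~\ref{lem:three}, $|x_3|\ge(|x_1|-|x_2|)/2>3R$. Hence $x_3$ is dominant too. Put
\[ k=D-d_2>0 . \]
From $|x_1|\le3|x_2|$, \eqref{eq:top}, and \eqref{eq:growth} we get $\theta^k>0.333>e^{-\pi/\sqrt8}=0.329\ldots$, so that
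\begin{equation}\label{eq:k}
2k^2<D .
\end{equation}

\subsection{Comparing fields}

\begin{proposition}\label{prop:fields}
We may write $\{x_1,x_2\}=\{x,y\}$ in such a way that one of the following holds.
\begin{enumerate}
\item[(A)] $\Q(x)=\Q(y)$.
\item[(B)] $x+x_3=y+x_4$, where $x_4$ is a non-dominant conjugate of $y$, and $\Q(x)=\Q(x_3)$ is a subfield of index $2$ in $\Q(y)$. Moreover, $4\mid k$ and $2k(D-d_3)<D$.
\end{enumerate}
\end{proposition}

\begin{proof}
Suppose that $\Q(x_1)\ne\Q(x_2)$. Then some $\sigma\in\gal(\Qbar/\Q)$ fixes one of $x_1,x_2$, which we call $x$, and moves the other, which we call $y$. Apply $\sigma$ to \eqref{eq:rel}. The term $\sigma x=x$ is large and $\sigma y$ is not dominant, so $\sigma x_3$ and $\sigma x_4$ are dominant by Lemma~\ref{lem:three}. In particular, $\sigma x_3=x_3$. Subtracting the conjugate relation from \eqref{eq:rel} gives the relation
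\[ \epsilon(y-\sigma y)+\epsilon_4(x_4-\sigma x_4)=0, \]
where $\epsilon$ is the coefficient of $y$. It shows that $x_4\ne\sigma x_4$, so $x_4$ is not dominant. The new relation thus has a large term and only two dominant terms, and must be trivial. Hence $y=\sigma x_4$ and $\epsilon=\epsilon_4$, and \eqref{eq:rel} reads $x+x_3=y+x_4$.

Next we claim that, for $\tau\in\gal(\Qbar/\Q)$, the conditions
\[ \tau x=x,\qquad \tau x_3=x_3,\qquad y\in\{\tau y,\tau x_4\} \]
are equivalent. Since $\tau y\ne\tau x_4$, the number of these conditions that hold is the number of dominant terms in $\tau x+\tau x_3=\tau y+\tau x_4$. If the first or the third holds, then there is a large term, so all three hold by Lemma~\ref{lem:three}. The second cannot hold alone, because $|x_3|>3R$. This proves the claim. It follows that $\Q(x)=\Q(x_3)\subseteq\Q(y)$, and that the conjugates of $y$ over $\Q(x)$ are exactly $y$ and $x_4$.

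We have $|x-y|\le|x_3|+R<|x|+|y|$, so $x$ and $y$ have the same sign. Their discriminants therefore have the same parity, which gives $4\mid k$.

Finally, put $u=\pi k/(2\sqrt D)$ and $v=\pi(D-d_3)/(2\sqrt D)$. Then $1/\sqrt D<u<\pi/\sqrt8$, so $1-e^{-u}>0.6u$ by concavity. From $|x_1|\le|x_2|+|x_3|+R$, \eqref{eq:growth}, and \eqref{eq:top} we obtain
\[ e^{-v}\ge1-e^{-u}-\frac{3}{800\sqrt D}>\frac u2 . \]
Hence $uv\le2ve^{-v}<1$, and so $k(D-d_3)<4D/\pi^2<D/2$.
\end{proof}

Fix $x,y$ as in Proposition~\ref{prop:fields}. Let $-d$ be the discriminant of $x$, and put $F=\Q(x)=F_d$. The discriminant of $y$ is $-(d\pm k)$. If we had $K_D=K_{d_2}$, then $\sqrt D-\sqrt{d_2}\ge\sqrt3$ and $k>\sqrt{3D}$, contrary to \eqref{eq:k}. So $F$ is abelian over $\Q$, by Lemma~\ref{lem:abelian}, and its degree is a power of $2$.

Let $m$ be the conductor of $F$. Since $F$ lies in both $G_D$ and $G_{d_2}$, the number $m$ divides both $D$ and $d_2$. Together with \eqref{eq:k}, this gives
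\begin{equation}\label{eq:key}
m\mid k,\qquad d\ge d_2>k(2k-1)\ge m(2m-1).
\end{equation}

\section{The field \texorpdfstring{$F$}{F} has degree at most \texorpdfstring{$2$}{2}}\label{sec:small}

Suppose that $F=\Q$. We have $d_2>D-\sqrt{D/2}>27$. So $d\in\{28,43,67,163\}$ by \eqref{eq:h1}, and \eqref{eq:key} gives $k\le3,4,6,9$ respectively. In case (A), the number $d\pm k$ would lie in the same four-element set, which is impossible. In case (B) we have $4\mid k$, so $d\pm k$ is one of $39$, $47$, $63$, $71$, $155$, $159$, $167$, $171$. But $y$ has degree $2$, and none of these numbers appears in \eqref{eq:h2}.

Suppose that $[F:\Q]=2$. Then $d\le427$, so $k\le14$ and $m\in\{5,8,12,13\}$ by \eqref{eq:key}. The multiples of $m$ in \eqref{eq:h2} that exceed $m(2m-1)$ are
\[ 60,\ 75,\ 100,\ 115,\ 235\quad(m=5),\qquad 232\quad(m=8),\qquad 403\quad(m=13). \]
Any two of these differ by more than $14$, which excludes case (A). As $F_{232}=\Q(\sqrt{29})$ by \eqref{eq:genus}, we have $m\ne8$. So in case (B) we would have $4m\mid k$ with $m\ge5$, which again contradicts $k\le14$.

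\section{The field \texorpdfstring{$F$}{F} has degree at least \texorpdfstring{$4$}{4}}\label{sec:large}

\subsection{Reduction to an arithmetic progression}

By \eqref{eq:k} and \eqref{eq:key}, we have $D-d_2=k<D/(2m)$. So Proposition~\ref{prop:sep} excludes case (A). In case (B) we also have $D-d_3<D/(2m)$. Thus $d$ and $d_3$ both lie in the interval $\bigl((1-\frac1{2m})D,\,D\bigr]$, and $F_d=F_{d_3}$. By Proposition~\ref{prop:sep}, $d_3=d$, i.e.~$x_3=x$. As $|x_3|<|x_1|$, we have $x=x_2$ and $y=J_D$, and the relation is
\begin{equation}\label{eq:ap}
2x=y+x_4 .
\end{equation}

\subsection{A second conjugate}

Lemma~\ref{lem:shape} applies to $d$, by \eqref{eq:key}. Let $\ell$ be the least prime factor of $m$. Since $m\in\{g,8g\}$ has another prime factor, $k\ge\lcm(4,m)\ge4\ell(\ell+1)$. So \eqref{eq:k} gives
\begin{equation}\label{eq:ell}
\sqrt D>5\ell(\ell+1).
\end{equation}
There is a primitive reduced form of discriminant $-d$ with first coefficient $\ell$, namely $(2,0,d/8)$ if $\ell=2$ and $(\ell,\ell,(\ell+d/\ell)/4)$ otherwise. Choose $\sigma\in\gal(\Qbar/\Q)$ such that $\sigma x$ has denominator $\ell$.

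Put $Y_a=e^{\pi\sqrt D/a}$. By \eqref{eq:ell}, we have $Y_a>10^6\,Y_{a+1}>10^{12}$ for $1\le a\le\ell$. Since $k<\sqrt{D/2}$ and $d>47D/48$, we have $\sqrt D-\sqrt d<0.36$, and hence $0.56\,Y_\ell<e^{\pi\sqrt d/\ell}<Y_\ell$. Therefore \eqref{eq:size} and \eqref{eq:ap} give
\begin{equation}\label{eq:window}
1.1\,Y_\ell<|\sigma y+\sigma x_4|<2.1\,Y_\ell .
\end{equation}

Let $a\le a'$ be the denominators of $\sigma y$ and $\sigma x_4$, in some order. If $a>\ell$, then $|\sigma y+\sigma x_4|<Y_\ell$ by \eqref{eq:size}. If $a\le\ell$ and $a<a'$, then $|\sigma y+\sigma x_4|$ lies between $0.99\,Y_a$ and $1.01\,Y_a$, where $Y_a$ either equals $Y_\ell$ or exceeds $10^6\,Y_\ell$. Each possibility contradicts \eqref{eq:window}. So $a=a'\le\ell$. As $\sigma y\ne\sigma x_4$, two different primitive reduced forms of discriminant $-D$ have the first coefficient $a$.

\subsection{Uniqueness of the form}

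To finish, we show that a primitive reduced form $(a,b,c)$ of discriminant $-D$ with $a\le\ell$ is determined by $a$. This is clear for $a=1$. If $a=\ell=2$, then $D$ is even, and $b\in\{0,2\}$ is determined by $D\bmod8$.

Now let $\ell$ be odd, so that $d$ and $D$ are odd. The field $K_DF$ is abelian over $\Q$ and has index $2$ in $L_D$. So $\cl(D)^2$ has order at most $2$, and the exponent of $\cl(D)$ divides $4$. Let $q$ be a prime factor of $a$, so that $-D\equiv b^2\bmod4q$. If $q\nmid D$, then Lemma~\ref{lem:split} gives $D\le4\ell^4$, contrary to \eqref{eq:ell}. Hence $q\mid D$ and $q\mid b$.

Suppose that $q^2\mid a$. Then $D=q^2n$, where $-n$ is a discriminant and $n\ge D/\ell>324$. Also $q<\ell$, so $q$ is unramified in $F$. By \eqref{eq:genus}, the field $G_n$ is either all of $G_D$ or the largest subfield of $G_D$ in which $q$ is unramified. So $F\subseteq G_n\cap\mathbb R\subseteq F_n$, and $h(D)=2[F:\Q]\le2h(n)$. By \eqref{eq:cnf}, $q=3$ and $(-n/3)=1$. But $\cl(n)$ is a quotient of $\cl(D)$, so Lemma~\ref{lem:split} gives $n\le324$, a contradiction.

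Thus $a$ is squarefree and divides $b$. Since $b$ is odd and $-a<b\le a$, we get $b=a$, and the form is determined by $a$. This rules out \eqref{eq:ap}. Every relation is therefore trivial, and Theorem~\ref{thm:main} is proved. \qed

\end{document}
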